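\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\qbinomial}[2]{\genfrac[]{0pt}{}{#1}{#2}_q}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Cyclic symmetry and the fermionic formula for $R$-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the Dalipi--Felder formula for the
  $R$-matrices of exterior powers of the vector representation of
  $U_q(\widehat{\gl}_N)$. The formula is shown to commute with the
  rotation of the affine Dynkin diagram, by a product of $2\times2$
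  matrices and two telescoping sums. This reduces the intertwining
  property to a single node. The proof uses no fusion procedure, no
  decomposition into irreducibles and no eigenvalues of the
  $R$-matrix.
\end{abstract}
\maketitle

\section{Introduction}\label{s-1}
The tensor square of the exterior algebra of $V=\CC^N$ can be read in
two ways. It is a product of two representations of the quantum loop
algebra $U_qL\gl_N$, and these are exchanged by a braiding matrix
$\check R(z)$. It is also a product of $N$ four-dimensional
representations of $U_q\fsl_2$. The main theorem of Dalipi and Felder
\cite[Theorem 2.6]{DF} expresses $\check R(z)$ through the generators
$E,F$ of the second action, as a sum of terms $E^{(a)}F^{(b)}$ whose
coefficients have at most one pole. Up to scalar factors this sum is
the dynamical Weyl group operator of Tarasov--Varchenko and
Etingof--Varchenko \cite{TV,EV}.

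The proof in \cite{DF} compares eigenvalues. Skew Howe duality
decomposes the tensor product. The scalars by which $\check R(z)$
acts on the summands are taken from Date and Okado \cite{DO}, who
obtained them by fusion. The scalars of the proposed sum are computed
from the Casimir element and a comparison of residues, and the two
normalizations of highest weight vectors are then matched. The
rational analogue, due to Tarasov and Uvarov \cite{TU}, is also proved
by computing the eigenvalues on both sides. The limit without spectral
parameter is due to Cautis, Kamnitzer and Licata \cite{CKL}.

In this paper we prove the formula, restated as Theorem \ref{t-1},
without diagonalizing either side. The rotation of the affine Dynkin
diagram acts on exterior powers by a twisted cyclic shift of the
basis of $V$. A map compatible with this shift is a module homomorphism
as soon as it commutes with the generators at one node and preserves
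weights. On the $U_q\fsl_2$ side the shift carries the last tensor
factor to the front, and the only non-trivial constituent of that
factor has dimension two. Compatibility is therefore an identity of
$2\times2$ matrices, Proposition \ref{p-1}. For a single term
$E^{(a)}F^{(b)}$ it fails by a multiple of $1-q^{a+b}z$. This is the
denominator of that term in the formula, and after it cancels the sum
telescopes. Apart from the definitions, the only input is the
textbook rule \eqref{e-comm} for commuting divided powers.

Several ingredients have a history. Determining an $R$-matrix from
its linear intertwining equations is Jimbo's method \cite{J}, and the
use of the diagram rotation on these modules is standard. Bazhanov and
Sergeev \cite{BS} and Kuniba, Okado and Sergeev \cite{KOS} have a
different formula for the $R$-matrices, a trace over a $q$-oscillator
space, which has a cyclic symmetry by construction; in \cite{KOS} it is
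identified by checking the intertwining equations. Lemma \ref{l-1} is a
small case of the known commutation of the two actions in skew Howe
duality \cite{CKL,CKM,DF}, and we include a proof. Alternating sums of
the kind that we meet are familiar from Rickard complexes \cite{CR}.
Proposition \ref{p-1} is akin to the tensor product property of the
dynamical Weyl group \cite{TV,EV}, which involves the fusion
operator and is not used here. The contribution of this paper is the
reduction to Proposition \ref{p-1} and its elementary proof.

Section \ref{s-2} contains the statement and Section \ref{s-3} the
proof. Section \ref{s-4} recalls how the dynamical action of the
symmetric group follows. The uniqueness of the braiding matrix, which
is well known and is part of the setting of \cite{DF}, is proved in
Appendix \ref{a-1} for completeness.

\section{Braiding matrices for exterior powers}\label{s-2}
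\subsection{\texorpdfstring{$q$}{q}-numbers and divided powers}
Fix $q\in\CC^\times$, not a root of unity. Put
$[a]_q=(q^a-q^{-a})/(q-q^{-1})$, with the usual factorials and binomial
coefficients. Let $X^{(a)}=X^a/[a]_q!$ for $a\geq0$ and $X^{(a)}=0$ for
$a<0$.

The algebra $U_q\fsl_2$ has generators $E,F,K^{\pm1}$ and relations
\[
  KE=q^2EK,\qquad KF=q^{-2}FK,\qquad
  [E,F]=\frac{K-K^{-1}}{q-q^{-1}}.
\]
Its modules $U$ will be finite dimensional and of type I, that is,
direct sums of the weight spaces $U[\nu]=\ker(K-q^\nu)$, $\nu\in\ZZ$.
It acts on tensor products by
\begin{equation}\label{e-cop}
  E\mapsto E\otimes K+1\otimes E,\qquad
  F\mapsto F\otimes1+K^{-1}\otimes F,\qquad K\mapsto K\otimes K.
\end{equation}
We write $L$ for the module with basis $x,y$ of weights $1,-1$, in
which $Ey=x$ and $Fx=y$. The commutation rule for divided powers
\cite[23.1.3]{L} reads
\begin{equation}\label{e-comm}
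  E^{(a)}F^{(b)}=\sum_{t\geq0}\qbinomial{a-b+\nu}{t}F^{(b-t)}E^{(a-t)}
  \qquad\text{on } U[\nu].
\end{equation}
We need it only for $a-b+\nu=1$, where it has two terms.

\subsection{Exterior powers}
Our conventions are those of \cite{DF}. Let $N\geq2$ and let
$v_1,\dots,v_N$ be the basis of $V=\CC^N$. On $\ext V$ let $\psi_i^*$ be
multiplication by $v_i$ and $\psi_i$ the dual contraction. The algebra
$U_qL\gl_N$ is generated by $e_i,f_i,t_i^{\pm1}$, $i\in\ZZ/N\ZZ$. For
$z\in\CC^\times$, Hayashi's representation \cite{H} on $\ext V$, denoted
by $\ext V(z)$, is
\begin{gather*}
  e_i=\psi_i^*\psi_{i+1},\qquad f_i=\psi_{i+1}^*\psi_i\qquad(1\leq i<N),\\
  e_0=z\psi_N^*\psi_1,\qquad f_0=z^{-1}\psi_1^*\psi_N,\qquad
  t_i=q^{\psi_i^*\psi_i}.
\end{gather*}
Its part of degree $k$ is the submodule $\ext^kV(z)$, with highest
weight vector $v^k=v_1\wedge\dots\wedge v_k$. With
$k_i=t_it_{i+1}^{-1}$, the coproduct is
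\[
  \Delta e_i=e_i\otimes1+k_i\otimes e_i,\qquad
  \Delta f_i=f_i\otimes k_i^{-1}+1\otimes f_i,\qquad
  \Delta t_i=t_i\otimes t_i.
\]

The graded tensor product $H=\ext V\otimes\ext V$ is the exterior algebra
on $x_i=v_i\otimes1$ and $y_i=1\otimes v_i$. Multiplication identifies
it with
\begin{equation}\label{e-sites}
  D_1\otimes\dots\otimes D_N,\qquad
  D_i=\CC1\oplus(\CC x_i\oplus\CC y_i)\oplus\CC x_iy_i .
\end{equation}
The even operators
\[
  E_i=\psi_i^*\otimes\psi_i=x_i\frac{\partial}{\partial y_i},\qquad
  F_i=-\psi_i\otimes\psi_i^*=y_i\frac{\partial}{\partial x_i},\qquad
  K_i=t_i\otimes t_i^{-1}
\]
act on the factor $D_i$ alone and make it the $U_q\fsl_2$-module
$\CC\oplus L\oplus\CC$. By \eqref{e-cop}, $H$ is a $U_q\fsl_2$-module with
\begin{equation}\label{e-EF}
  E=\sum_iE_i\prod_{j>i}K_j,\qquad
  F=\sum_i\Bigl(\prod_{j<i}K_j^{-1}\Bigr)F_i,\qquad K=\prod_iK_i.
\end{equation}
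These are the operators of \cite{DF}. The subspace
$H_{k,k'}=\ext^kV\otimes\ext^{k'}V$ has weight $k-k'$. The operator $E$
maps it to $H_{k+1,k'-1}$, and $F$ maps it to $H_{k-1,k'+1}$.

\subsection{The fermionic formula}
For generic $z_1/z_2$ the braiding matrix is the unique isomorphism of
$U_qL\gl_N$-modules
\begin{equation}\label{e-R}
  \check R_{k,k'}(z_1/z_2)\colon\ext^kV(z_1)\otimes\ext^{k'}V(z_2)
  \to\ext^{k'}V(z_2)\otimes\ext^kV(z_1)
\end{equation}
that sends $v^k\otimes v^{k'}$ to $(-1)^{kk'}v^{k'}\otimes v^k$.
For $m\in\ZZ$ put
\begin{equation}\label{e-A}
  A_m(z)=\sum_{j\geq0}(-q)^j\frac{1-q^{|m|}z}{1-q^{2j+|m|}z}
  \begin{cases}
    E^{(j)}F^{(j+m)},&m\geq0,\\
    E^{(j-m)}F^{(j)},&m\leq0.
  \end{cases}
\end{equation}
On any module $U$ the sum is finite. It gives a map $U[m]\to U[-m]$
that is rational in $z$.

\begin{theorem}[Dalipi--Felder]\label{t-1}
  For all $0\leq k,k'\leq N$,
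  \[
    \check R_{k,k'}(z)=(-1)^{\min(k,k')}A_{k-k'}(z)\big|_{H_{k,k'}},
  \]
  and only the terms of \eqref{e-A} with
  $j\leq n=\min(k,k',N-k,N-k')$ contribute.
\end{theorem}

We prove that the right-hand side is a correctly normalized
homomorphism \eqref{e-R}. In particular, the existence of the braiding
matrix is not assumed.

\section{Cyclic symmetry}\label{s-3}
\subsection{Moving a two-dimensional factor}
Let $U$ be a $U_q\fsl_2$-module. Define the twisted flip
$\tau_{z_1,z_2}\colon U\otimes L\to L\otimes U$ by
\[
  u\otimes x\mapsto z_1^{-1}x\otimes u,\qquad
  u\otimes y\mapsto z_2^{-1}y\otimes u.
\]

\begin{prop}\label{p-1}
  On $(U\otimes L)[m]$ we have, as rational functions,
  \[
    A_m(z_1/z_2)\,\tau_{z_1,z_2}=\tau_{z_2,z_1}\,A_m(z_1/z_2).
  \]
\end{prop}

\begin{proof}
  Put $z=z_1/z_2$ and $X_{a,b}=E^{(a)}F^{(b)}$. For either sign of $m$,
  $A_m(z)$ is a scalar multiple of
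  \begin{equation}\label{e-S}
    \sum_{b-a=m}\frac{(-q)^a}{1-q^{a+b}z}\,X_{a,b},
  \end{equation}
  the scalar being $(-q)^{\min(m,0)}(1-q^{|m|}z)$.

  Use the basis $x,y$ to identify both $U\otimes L$ and $L\otimes U$ with
  $U\oplus U$. The weight $m$ subspace is then $U[m-1]\oplus U[m+1]$. Up
  to the common factor $z_1^{-1}$, the maps $\tau_{z_1,z_2}$ and
  $\tau_{z_2,z_1}$ are $\diag(1,z)$ and $\diag(z,1)$. By \eqref{e-cop},
  the generators $E,F$ act by triangular matrices. Their divided powers
  $E^{(a)},F^{(b)}$ act on $U\otimes L$ by
  \begin{equation}\label{e-UL}
    \begin{pmatrix}q^aE^{(a)}&E^{(a-1)}\\0&q^{-a}E^{(a)}\end{pmatrix},
    \qquad
    \begin{pmatrix}F^{(b)}&0\\q^{b-1}F^{(b-1)}K^{-1}&F^{(b)}\end{pmatrix},
  \end{equation}
  and on $L\otimes U$ by
  \begin{equation}\label{e-LU}
    \begin{pmatrix}E^{(a)}&q^{a-1}E^{(a-1)}K\\0&E^{(a)}\end{pmatrix},
    \qquad
    \begin{pmatrix}q^{-b}F^{(b)}&0\\F^{(b-1)}&q^bF^{(b)}\end{pmatrix}.
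  \end{equation}
  Indeed, each off-diagonal entry comes from the geometric sum
  $\sum_{i=0}^{a-1}q^{2i}=q^{a-1}[a]_q$.

  Let $b-a=m$ and multiply these matrices on the weight $m$ subspace.
  In \eqref{e-UL}, $K$ acts on $U[m-1]$, so $q^{b-1}K^{-1}=q^a$. In
  \eqref{e-LU}, it acts on $U[m+1-2b]$, so $q^{a-1}K=q^{-b}$. Hence
  $X_{a,b}$ acts on $U\otimes L$ and on $L\otimes U$ respectively by
  \begin{align*}
    P&=\begin{pmatrix}
      q^{a}(X_{a,b}+X_{a-1,b-1})&X_{a-1,b}\\
      X_{a,b-1}&q^{-a}X_{a,b}\end{pmatrix},\\
    P'&=\begin{pmatrix}
      q^{-b}(X_{a,b}+X_{a-1,b-1})&X_{a-1,b}\\
      X_{a,b-1}&q^{b}X_{a,b}\end{pmatrix}.
  \end{align*}
  The off-diagonal entries agree, and therefore
  \begin{multline*}
    P'\diag(1,z)-\diag(z,1)P\\
    =(1-q^{a+b}z)\,q^{-a}
    \diag\bigl(q^{-m}(X_{a,b}+X_{a-1,b-1}),\,-X_{a,b}\bigr).
  \end{multline*}
  Summing with the coefficients of \eqref{e-S}, we are left to show that
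  \[
    \sum_{b-a=m}(-1)^a(X_{a,b}+X_{a-1,b-1})=0,\qquad
    \sum_{b-a=m}(-1)^aX_{a,b}\big|_{U[m+1]}=0.
  \]
  The first sum telescopes. So does the second, because on $U[m+1]$ the
  rule \eqref{e-comm} says
  $X_{a,b}=F^{(b)}E^{(a)}+F^{(b-1)}E^{(a-1)}$. There are no boundary
  terms, since divided powers of negative or large order vanish.
\end{proof}

\subsection{One node of the Dynkin diagram}
\begin{lemma}\label{l-1}
  The operators $E,F$ on $H$ commute with $e_1,f_1$ and with all $t_i$.
\end{lemma}

\begin{proof}
  The element $t_i$ acts by $q^{r}$ on the part of $D_i$ of degree $r$,
  and $E,F$ preserve this degree. The elements $e_1,f_1$ act only on
  $D_1\otimes D_2$ and commute with $K_1K_2$. By \eqref{e-cop} it
  suffices to show that they are $U_q\fsl_2$-linear on $D_1\otimes D_2$.

  The part of $D_1\otimes D_2$ of bidegree $(r,s)$ is a trivial module,
  a copy of $L$, or $L\otimes L$, according as none, one or both of
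  $r,s$ equal $1$. Put
  \[
    \omega=x\otimes y-q^{-1}y\otimes x\in L\otimes L,
  \]
  and let $\beta\colon L\otimes L\to\CC$ send $x\otimes y$ to $q$,
  $y\otimes x$ to $-1$, and $x\otimes x$, $y\otimes y$ to $0$. The
  formulas for $\Delta e_1$ and $\Delta f_1$ give the following complete
  list of non-zero components:
  \[
    \begin{array}{c|c|c}
      e_1&f_1&\text{map}\\\hline
      (0,1)\to(1,0)&(1,0)\to(0,1)&\mathrm{id}_L\\
      (1,2)\to(2,1)&(2,1)\to(1,2)&-\mathrm{id}_L\\
      (0,2)\to(1,1)&(2,0)\to(1,1)&1\mapsto\omega\\
      (1,1)\to(2,0)&(1,1)\to(0,2)&\beta
    \end{array}
  \]
  For instance, $e_1(x_2y_2)=f_1(x_1y_1)=x_1y_2+q^{-1}x_2y_1=\omega$.
  All four maps are $U_q\fsl_2$-linear, since $E\omega=F\omega=0$ and
  $\beta$ kills
  $E(y\otimes y)=F(x\otimes x)=q^{-1}x\otimes y+y\otimes x$.
\end{proof}

\subsection{Proof of Theorem \ref{t-1}}
Put $m=k-k'$, $p=\min(k,k')$ and $A=A_m(z_1/z_2)$, a map from $H_{k,k'}$
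to $H_{k',k}$. The power $F^{(b)}$ vanishes on $H_{k,k'}$ for
$b>\min(k,N-k')$. For either sign of $m$ this removes the terms of
\eqref{e-A} with $j>n$.

\emph{Intertwining property.} Let $\sigma_z$ be the algebra automorphism
of $\ext V$ with $v_i\mapsto v_{i+1}$ for $i<N$ and
$v_N\mapsto z^{-1}v_1$. Conjugation by $\sigma_z$ raises the indices of
$\psi_i^*,\psi_i$ by one for $i<N$, and sends $\psi_N^*,\psi_N$ to
$z^{-1}\psi_1^*,z\psi_1$. Thus on $\ext V(z)$ it takes $e_i,f_i,t_i$ to
$e_{i+1},f_{i+1},t_{i+1}$ for every $i\in\ZZ/N\ZZ$. The same then holds
for $\rho_{z_1,z_2}=\sigma_{z_1}\otimes\sigma_{z_2}$ on
$\ext V(z_1)\otimes\ext V(z_2)$. We claim that
\begin{equation}\label{e-rot}
  A\,\rho_{z_1,z_2}=\rho_{z_2,z_1}\,A.
\end{equation}

In terms of \eqref{e-sites}, $\rho_{z_1,z_2}$ is a map
$U\otimes D_N\to D_1\otimes U$, where $U=D_1\otimes\dots\otimes D_{N-1}$
is identified with $D_2\otimes\dots\otimes D_N$ by shifting indices.
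Consider the three summands of $D_N$. On $U\otimes1$ and
$U\otimes x_Ny_N$ the map is the flip, multiplied by $1$ and by
$(z_1z_2)^{-1}$ respectively. There it is $U_q\fsl_2$-linear and
symmetric in $z_1,z_2$, so \eqref{e-rot} holds. On $U_d\otimes L$, where
$U_d\subset U$ is the submodule of elements of degree $d$, the map is
$(-1)^d\tau_{z_1,z_2}$, and \eqref{e-rot} is Proposition \ref{p-1}.

By Lemma \ref{l-1}, $A$ intertwines $e_1,f_1$ and all $t_i$. By
\eqref{e-rot}, if it intertwines $e_i,f_i$, it intertwines
$e_{i+1},f_{i+1}$. So $A$ is a homomorphism between the two modules
in \eqref{e-R} wherever it has no pole.

\emph{Normalization.} The monomial
$v^k\otimes v^{k'}=x_1\cdots x_k\,y_1\cdots y_{k'}$ has trivial
components in all factors of \eqref{e-sites} except
$D_{p+1},\dots,D_{p+|m|}$. In these it is $x^{\otimes m}$ if $m\geq0$ and
$y^{\otimes|m|}$ if $m\leq0$. As these vectors have extreme weight in
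$L^{\otimes|m|}$, only the term $j=0$ of \eqref{e-A} contributes. By
\eqref{e-UL} and induction on $r$, we have
$F^{(r)}x^{\otimes r}=y^{\otimes r}$ and
$E^{(r)}y^{\otimes r}=x^{\otimes r}$. Hence $A$ exchanges the letters
$x$ and $y$ at the indices greater than $p$:
\[
  A(v^k\otimes v^{k'})=
  \begin{cases}
    x_1\cdots x_p\;y_{p+1}\cdots y_k\;y_1\cdots y_p,&m\geq0,\\
    x_1\cdots x_p\;y_1\cdots y_p\;x_{p+1}\cdots x_{k'},&m\leq0.
  \end{cases}
\]
In both cases this is $(-1)^{p|m|}v^{k'}\otimes v^k$. Since
$p+p|m|\equiv p(p+|m|)=kk'$ modulo $2$, the homomorphism $(-1)^pA$ has
the required normalization.

For generic $z_1/z_2$ the vector $v^k\otimes v^{k'}$ generates the source
of \eqref{e-R} (Lemma \ref{l-A}), so there is no other such
homomorphism. Composing it with the one for $(k',k,z_2,z_1)$ gives an
endomorphism that fixes this vector, hence the identity. Thus
$(-1)^pA$ is an isomorphism, and it is the braiding matrix. \qed

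\section{Dynamical Weyl group}\label{s-4}
We recall the argument by which Dalipi and Felder pass from Theorem
\ref{t-1} to the symmetric group \cite[Section 4.1]{DF}. It too can be
run without the Howe decomposition. Their extension to Kac--Moody
algebras, proved by Gurenkova in an appendix to \cite{DF}, rests on
\cite{EV} and is not considered here.

Let $U$ be a finite dimensional $U_q\gl_M$-module of type I and let
$\mathbf z=(z_1,\dots,z_M)$. For $1\leq r<M$ let
$\mathcal A_r(\mathbf z)$ act on the space of weight $\mu$ as
$A_{\mu_r-\mu_{r+1}}(z_r/z_{r+1})$, through the copy of $U_q\fsl_2$ at
the $r$-th simple root.

\begin{cor}[Dalipi--Felder]
  The operators
  $(s_rf)(\mathbf z)=\mathcal A_r(s_r\mathbf z)f(s_r\mathbf z)$ define an
  action of $S_M$ on $U$-valued rational functions.
\end{cor}

\begin{proof}
  The statement involves only $U_q\fsl_M$, and every simple
  $U_q\fsl_M$-module of type I occurs in $(\CC^M)^{\otimes N}$ for some
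  $N\geq2$. By complete reducibility it suffices to treat
  $U=(\ext\CC^M)^{\otimes N}\cong(\ext V)^{\otimes M}$, with the coproduct
  \eqref{e-cop} at each simple root. The space of weight $\mu$ is
  $\bigotimes_r\ext^{\mu_r}V$, and the $r$-th copy of $U_q\fsl_2$ acts by
  \eqref{e-EF} in the factors $r,r+1$. By Theorem \ref{t-1}, the two sides
  of a Coxeter relation therefore give homomorphisms from
  $\bigotimes_r\ext^{\mu_r}V(z_r)$ to the same $U_qL\gl_N$-module. They
  agree on $\bigotimes_rv^{\mu_r}$, because exchanging factors of degrees
  $k,k'$ contributes $(-1)^{kk'+\min(k,k')}$, and each pair is exchanged
  equally often modulo $2$ on the two sides. For generic $\mathbf z$ the
  source is irreducible \cite[Section 12.2]{CP}, so the two maps are
  equal.
\end{proof}

\appendix
\section{A cyclic vector}\label{a-1}
The following fact is a weak form of generic irreducibility. The
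argument is of a standard kind.

\begin{lemma}\label{l-A}
  For all but finitely many values of $z_1/z_2$, the vector
  $v^k\otimes v^{k'}$ generates $\ext^kV(z_1)\otimes\ext^{k'}V(z_2)$.
\end{lemma}

\begin{proof}
  After rescaling $e_0$ and $f_0$ we may take $z_1=1$. Let $S$ be the span
  of the images of $v^k\otimes v^{k'}$ under words in
  $e_0,\dots,e_{N-1},f_1,\dots,f_{N-1}$. These operators are polynomial in
  $z_2$. It is enough to show that $S$ is the whole space at $z_2=0$, since
  a determinant that is non-zero there has finitely many roots.

  At $z_2=0$ we have $e_i(u\otimes v^{k'})=e_iu\otimes v^{k'}$ for all
  $i\in\ZZ/N\ZZ$. On monomials in $\ext^kV$, labeled by $k$-subsets of
  $\ZZ/N\ZZ$, the operator $e_i$ moves $i+1$ to a vacant place $i$, up to
  sign. Such moves lead from $\{1,\dots,k\}$ around the circle to
  $\{N-k+1,\dots,N\}$, and from there to every $k$-subset. Thus
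  $\ext^kV\otimes v^{k'}\subset S$. If $\ext^kV\otimes w\subset S$ for a
  weight vector $w$, and $i\neq0$, then
  \[
    u\otimes f_iw=f_i(u\otimes w)-f_iu\otimes k_i^{-1}w\in S
  \]
  for all $u$. Since $f_1,\dots,f_{N-1}$ generate $\ext^{k'}V$ from
  $v^{k'}$, the lemma follows.
\end{proof}

\end{document}
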